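# Singular monopoles on Sasakian three-folds are polystable: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Hurtubise showed that a Hermite–Einstein monopole with Dirac singularities on a Sasakian three-fold defines a polystable meromorphic structure, and that this structure determines the monopole. We give a short proof carried out entirely on the three-fold. It uses one integration by parts, one block-matrix identity and one estimate for a linear ODE. It needs no Hopf lift, no regularity theory at the singular points and no auxiliary Hermite–Einstein metric.

## 1. Introduction

### Known results

The main theorem of Biswas and Hurtubise [BH, Theorem 3.3] states that a Hermite–Einstein monopole defines a polystable meromorphic structure, which is stable if the monopole is irreducible. It comes with three companion statements:

- the pole types are the Dirac weights [BH, Proposition 3.1];
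- a vanishing theorem for holomorphic sections [BH, Proposition 3.2];
- the meromorphic structure determines the monopole [BH, §4].

We prove all four.

The proof in [BH] takes the pole types from Charbonneau and Hurtubise [CH, Proposition 2.5]. That result uses Kronheimer's lift through the Hopf map $B^4\to B^3$, and Pauly's regularity theorem for the lifted connection [P]. The vanishing theorem is a Bochner argument, with the boundary terms at the singularities left to the reader. For a subbundle $V\subset E$, it is then applied to $\det V^*\otimes\bigwedge^{\operatorname{rk}V}E$. This requires a singular Hermite–Einstein metric on $\det V$. Quasiregular three-folds are reduced to regular ones by a Galois cover, under a hypothesis on the base orbifold.

Later work uses the Chern–Weil formula for subbundles; see [Sm] and [M1, §9.2]. Yoshino [Y] proved the converse existence theorem, which [BH] left open, and Mochizuki [M2] proved the correspondence on flat tori. Both [Y] and [M2] work with metrics that extend across the Hopf lift. In [Y] this involves integrating a complex structure of finite regularity and showing that subbundles lift to subbundles.

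### What is new

The Chern–Weil inequality itself is classical [K, L]. The difficulty is to show that the metric induced on a subbundle computes its degree, although that metric is not known to have Dirac singularities. Our proof rests on three points.

1. **Every metric with Higgs field $O(1/R)$ computes the same degree.** Here $R$ is the distance to the singular set. This condition passes trivially to subbundles, so no model metric, lift or Poisson equation is needed.
2. **Vanishing and injectivity follow from the same inequality**, applied to the graph of a holomorphic map. No Bochner formula or growth estimate for the map is needed.
3. **The pole types can be read from the norms of the exterior powers of the transport map**, which Gronwall's inequality controls.

The proof works on any closed oriented three-manifold with a unit Killing field. It therefore covers all compact Sasakian three-folds at once.

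Several ingredients have precedents. Norbury [N, §2] and Mochizuki and Yoshino [MY] integrate the bound $O(1/R)$ along flow lines to get polynomial growth. A cutoff argument for functions of logarithmic growth appears in [MY], on the four-dimensional lift. Norbury also approaches the pole type through the transport ODE, on a product manifold and in a gauge diagonalising the Higgs field. Our estimate uses a parallel frame instead, and is in the spirit of Levinson's asymptotic theory of ODEs. Computing degrees with induced metrics goes back to Simpson [Si], and passing from a map to its graph is a standard device.

The whole proof is in §§3–5. Section 6 compares definitions and recalls the formal passage to the base curve. We do not treat Yoshino's converse or the spectral curves of [BH].

## 2. Definitions and statement

Let $(X,g)$ be a closed connected oriented Riemannian three-manifold with a unit Killing field $\xi$. In the Sasakian case $\xi$ is the Reeb field. Put $\alpha=g(\xi,\cdot)$ and $\omega=*\alpha$. Since $\xi$ is Killing of unit length,
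$$\iota_\xi\,d\alpha=0,\qquad d\omega=0 .$$
Let $(\xi,e_1,e_2)$ be a local oriented orthonormal frame. Subscripts $\xi,1,2$ denote components in this frame, and $\Delta=\operatorname{div}\operatorname{grad}$.

Fix a finite set $P\subset X$. Let $R$ be the distance to $P$, and put $X^\circ=X\setminus P$.

A flow box, with an isothermal coordinate on its space of orbits, gives coordinates $(t,z)$ centred at any chosen point such that
$$\xi=\partial_t,\qquad g=(dt+\vartheta)^2+\lambda^2|dz|^2 .$$
Here $\vartheta$ is a one-form and $\lambda$ a function on the $z$-disc. After a linear change of coordinates, $\vartheta(0)=0$ and $\lambda(0)=1$. With $r=(t^2+|z|^2)^{1/2}$, the metric is then Euclidean up to $O(r)$. If the centre lies in $P$, it follows that
$$R=r+O(r^2),\qquad 1/R=1/r+O(1). \tag{1}$$

**Holomorphic bundles.** A *holomorphic structure* on a complex vector bundle $E\to X^\circ$ is a flat partial connection $D$ along the complex span of $\xi$ and $e_1+ie_2$. In coordinates this is the span of $\partial_t$ and $\partial_{\bar z}$, so $D$ is a commuting pair $D_t,D_{\bar z}$. Thus $E$ is an ordinary holomorphic bundle on each slice $t=\text{const}$, and $D_t$-transport between slices is holomorphic.

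Sections and maps are *holomorphic* if $D$ annihilates them. Subbundles are *holomorphic* if $D$ preserves them. Local holomorphic frames exist, by transport from a slice.

For $p\in P$ and small $\delta>0$, let
$$\rho(z):E_{(-\delta,z)}\longrightarrow E_{(\delta,z)}\qquad(z\neq0)$$
be the transport past $p$. We say that $E$ has a *pole of type* $(k_1,\dots,k_n)\in\mathbb Z^n$ at $p$ if
$$\rho=\operatorname{diag}(z^{k_1},\dots,z^{k_n})$$
in suitable holomorphic frames of the two slices near $z=0$. Other choices of transversals only multiply $\rho$ by invertible holomorphic matrices. We call $E$ *meromorphic* if it has a pole of some type at each point of $P$.

**Monopoles.** A Hermitian metric $h$ on a holomorphic bundle determines a unique unitary connection $\nabla$ and skew-Hermitian endomorphism $\phi$ with
$$D_\xi=\nabla_\xi-i\phi,\qquad D_{e_1+ie_2}=\nabla_1+i\nabla_2 .$$
Horizontally this is the Chern construction. Vertically it splits $D_\xi$ into a unitary derivative and a Hermitian endomorphism. With $F$ the curvature of $\nabla$, define the Hermitian endomorphism
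$$K_h=i\,(F_{12}-\nabla_\xi\phi).$$
The *Hermite–Einstein equation* is $K_h=c\cdot\mathrm{id}$, with $c$ a real constant. Together with the flatness of $D$, it reads
$$F=*\nabla\phi-ic\,\omega\cdot\mathrm{id}. \tag{2}$$

Let $L_k$ be the Hermitian line bundle on a punctured ball that has degree $k$ on small spheres. A *monopole* is a solution of (2) with a *Dirac singularity* at each $p\in P$. This means that near $p$ there is a unitary isomorphism $E\cong\bigoplus_jL_{k_j}$ under which
$$\phi=\frac{i}{2R}\operatorname{diag}(k_1,\dots,k_n)+O(1),\qquad \nabla(R\phi)=O(1). \tag{3}$$
The integers $k_j$ are the *weights* at $p$.

A subbundle is *invariant* if both $\nabla$ and $\phi$ preserve it. A monopole is *irreducible* if it has no nonzero proper invariant subbundle.

**Degree.** Call $h$ *tame* if $|\phi|=O(1/R)$. Every metric satisfying (3) is tame.

Fix a smooth nondecreasing function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\varepsilon=\chi(R/\varepsilon)$, or $\chi_\varepsilon=1$ if $P$ is empty. For tame $h$, define
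$$\deg E=\frac1{\operatorname{vol}X}\,\lim_{\varepsilon\to0}\int_X\chi_\varepsilon\operatorname{tr}K_h,\qquad \mu(E)=\frac{\deg E}{\operatorname{rk}E}, \tag{4}$$
whenever the limit exists in $[-\infty,\infty]$. If $\operatorname{tr}K_h$ is integrable or bounded above, the degree is simply its average. Lemma 1 shows that the choice of $h$ is irrelevant.

The bundle $E$ is *stable* if $\mu(V)<\mu(E)$ for all nonzero proper holomorphic subbundles $V$ over $X^\circ$. It is *semistable* if $\mu(V)\le\mu(E)$ for all such $V$. It is *polystable* if it is semistable and a direct sum of stable bundles of slope $\mu(E)$.

For a Sasakian metric, normalised so that its cone is Kähler, $d\alpha=2\omega$. In the notation of [BH] we then have $K_h=i(2F_\Sigma-\nabla_\xi\phi)$ and $c=2C$, and the average of $\operatorname{tr}K_h$ is their degree.

> **Theorem.** Let $E$ be a monopole with constant $c$.
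>
> **(a)** Its holomorphic structure is meromorphic. The type of each pole is given by the weights at that point.
>
> **(b)** This structure is polystable of slope $c$. It is stable if and only if the monopole is irreducible.
>
> **(c)** Let $E'$ be a monopole with constant $c'$, and let $f:E\to E'$ be any holomorphic map over $X^\circ$. If $c'<c$, then $f=0$. If $c'=c$, then $f$ intertwines the connections and the Higgs fields.
>
> **(d)** Two monopoles with isomorphic holomorphic structures are unitarily isomorphic as monopoles.

Taking $E$ to be the trivial rank one monopole in (c) gives the vanishing theorem of [BH].

## 3. Tame metrics compute the same degree

**Lemma 1.** *The existence and the value of the limit in (4) do not depend on the tame metric.*

*Proof.* Let $\sigma$ be a local holomorphic frame of $\det E$, and put $v=\log|\sigma|_h$. We first check that
$$i\operatorname{tr}\phi=\xi v,\qquad \operatorname{tr}K_h=-\Delta v. \tag{5}$$
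By unitarity, $\nabla\sigma=(dv+i\eta)\sigma$ for a real one-form $\eta$. The equation $D\sigma=0$ says
$$\xi v=i\operatorname{tr}\phi,\qquad \eta_\xi=0,\qquad \eta_1=-e_2v,\qquad \eta_2=e_1v .$$
Hence $*dv=(\xi v)\,\omega+\eta\wedge\alpha$. We have $d\omega=0$. Also $\eta\wedge d\alpha=0$, because $\iota_\xi$ annihilates this three-form. Applying $d$ therefore gives $\Delta v=\xi\xi v+(d\eta)_{12}$. Since $\operatorname{tr}F=i\,d\eta$, this proves (5).

Now let $h$ and $h'$ be tame. The function $u=\log(|\sigma|_{h'}/|\sigma|_h)$ does not depend on $\sigma$, so it is defined on all of $X^\circ$. By (5),
$$\operatorname{tr}K_h-\operatorname{tr}K_{h'}=\Delta u,\qquad \xi u=O(1/R).$$
From a point $(t,z)$ near $p\in P$, follow the $t$-line away from $p$ to one of the slices $t=\pm\delta$, where $u$ is bounded. This gives
$$|u(t,z)|\le \text{const}\cdot\Big(1+\int_{|t|}^{\delta}\frac{d\tau}{\tau+|z|}\Big)=O\big(\log(1/R)\big).$$
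The function $\Delta\chi_\varepsilon$ is $O(\varepsilon^{-2})$. It is supported in $\{\varepsilon\le R\le2\varepsilon\}$, which has volume $O(\varepsilon^3)$. Therefore
$$\int_X\chi_\varepsilon\,\Delta u=\int_Xu\,\Delta\chi_\varepsilon=O\big(\varepsilon\log(1/\varepsilon)\big)\longrightarrow0. \qquad\blacksquare$$

## 4. Polystability, vanishing and injectivity

**Lemma 2.** *Let $h$ be a tame metric on a holomorphic bundle, with $K_h\le c\cdot\mathrm{id}$. Then every nonzero holomorphic subbundle $V$ satisfies $\mu(V)\le c$. Equality holds if and only if $V$ is invariant and $K_h$ acts on $V$ as $c$.*

*Proof.* With respect to $V\oplus V^\perp$, write
$$\nabla=\begin{pmatrix}\nabla^V&-\beta^*\\ \beta&\nabla^\perp\end{pmatrix},\qquad \phi=\begin{pmatrix}\phi^V&-\psi^*\\ \psi&\phi^\perp\end{pmatrix}.$$
Since $D$ preserves $V$,
$$\beta_2=i\beta_1,\qquad \beta_\xi=i\psi, \tag{6}$$
and $(\nabla^V,\phi^V)$ is the pair determined by $h|_V$. This metric is tame, because $|\phi^V|\le|\phi|$. By Lemma 1 we may use it to compute $\deg V$.

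By (6), the upper left blocks of $F_{12}$ and $\nabla_\xi\phi$ are, respectively,
$$F^V_{12}-\beta_1^*\beta_2+\beta_2^*\beta_1=F^V_{12}-2i\,\beta_1^*\beta_1,$$
$$\nabla^V_\xi\phi^V-\beta_\xi^*\psi+\psi^*\beta_\xi=\nabla^V_\xi\phi^V+2i\,\psi^*\psi .$$
Let $\pi$ be the orthogonal projection onto $V$. Taking traces, with Hilbert–Schmidt norms, gives
$$c\operatorname{rk}V-\operatorname{tr}K_{h|_V}=\operatorname{tr}\big((c-K_h)\pi\big)+2|\beta_1|^2+2|\psi|^2 .$$
The three terms on the right are nonnegative. By monotone convergence, the limit (4) exists for $V$, and $\mu(V)\le c$.

Equality holds exactly when all three terms vanish identically. Since $c-K_h\ge0$, the first vanishes exactly when $(c-K_h)\pi=0$. By (6), the other two vanish exactly when $\beta=0$ and $\psi=0$, that is, when $V$ is invariant. $\blacksquare$

**Proof of (b).** Here $K_h=c$, so $\mu(E)=c$. By Lemma 2, $E$ is semistable, and its holomorphic subbundles of slope $c$ are precisely its nonzero invariant subbundles. Thus $E$ is stable if and only if it is irreducible.

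The orthogonal complement of an invariant subbundle is invariant. So $E$ is an orthogonal sum of irreducible invariant subbundles. Each is tame with $K=c$, and is therefore stable of slope $c$ by Lemma 2. $\blacksquare$

**Proof of (c).** Suppose $c'\le c$. The orthogonal sum $E\oplus E'$ is tame, with $K=c\oplus c'\le c$. The graph $\Gamma$ of $f$ is a holomorphic subbundle isomorphic to $E$, so $\mu(\Gamma)=c$ by Lemma 1.

By Lemma 2, $\Gamma$ is invariant and $K$ acts on it as $c$. Invariance of $\Gamma$ says that $f$ intertwines the connections and the Higgs fields. If $c'<c$, the condition on $K$ forces $\Gamma\subset E\oplus0$, so $f=0$. $\blacksquare$

**Proof of (d).** Let $f:E\to E'$ be a holomorphic isomorphism. Lemma 1 gives $c=c'$. By (c), $f$ intertwines the connections and the Higgs fields. Taking adjoints, so does $f^*$. Hence $f(f^*f)^{-1/2}$ is a unitary isomorphism of monopoles. $\blacksquare$

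## 5. The type of the poles

**Proof of (a).** Fix $p\in P$ and order its weights so that $k_1\le\dots\le k_n$. Put $\kappa=\operatorname{diag}(k_1,\dots,k_n)$ and $m_j=k_1+\dots+k_j$. We show that, in operator norm,
$$\big\|{\textstyle\bigwedge^j}\rho(z)\big\|\asymp|z|^{m_j}\qquad(z\to0,\ 1\le j\le n), \tag{7}$$
where $\asymp$ means that the ratio lies between two positive constants.

*Step 1: the transport equation.* By (3), the Hermitian endomorphism $M=-2iR\phi$ has eigenvalues $k_j+O(R)$, and $\nabla_\xi M=O(1)$.

Fix $z\ne0$. Choose an ordered orthonormal eigenbasis of $M$ at $(0,z)$, and extend it along the $t$-line by $\nabla$-parallel transport. We only estimate norms, so this frame need not depend continuously on $z$. In it,
$$M=\kappa+O(|z|)+O(|t|)=\kappa+O(r).$$
By (1), the transport equation $\nabla_\xi s=i\phi s=-Ms/(2R)$ becomes
$$\dot s=\Big(-\frac{\kappa}{2r}+B\Big)s,\qquad \|B\|\le N,$$
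with $N$ independent of $(t,z)$ near $p$. Choose $\delta$ so small that $2\delta nN\le\frac14$.

*Step 2: proof of (7).* The induced equation on $\bigwedge^jE$ has the same form. The matrix $\kappa$ is replaced by a diagonal matrix $\kappa_j$ with smallest entry $m_j$, which we list first. The matrix $B$ is replaced by $B_j$, with $\|B_j\|\le nN$. For a solution $s$ of this equation, put
$$\theta(t)=\int_{-\delta}^t\frac{d\tau}{2\sqrt{\tau^2+|z|^2}},\qquad w=e^{m_j\theta}s .$$
Then
$$\dot w=-\frac{\kappa_j-m_j}{2r}\,w+B_jw .$$
Since $\kappa_j-m_j\ge0$, we have $\frac{d}{dt}|w|^2\le2nN|w|^2$. Hence on $[-\delta,\delta]$,
$$|w(t)|\le e^{1/4}|w(-\delta)|\le2|w(-\delta)| .$$
Now take $w(-\delta)$ to be the first basis vector. The first component of $w$ satisfies $\dot w_1=(B_jw)_1$, so
$$|w_1(\delta)-1|\le2\delta\cdot nN\cdot2\le\tfrac12 .$$
Together these estimates give
$$\tfrac12\le e^{m_j\theta(\delta)}\big\|{\textstyle\bigwedge^j}\rho(z)\big\|\le2 .$$
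Since $\theta(\delta)=\operatorname{arsinh}(\delta/|z|)=\log(1/|z|)+O(1)$, this proves (7).

*Step 3: the exponents.* The metric is smooth on the slices $t=\pm\delta$, including at $z=0$. So (7) also holds for the matrix of $\rho$ in holomorphic frames. The case $j=1$ and Riemann's removable singularity theorem show that this matrix is meromorphic.

By the Smith normal form over the ring $\mathbb C\{z\}$ of convergent power series, we may change the two frames so that $\rho=\operatorname{diag}(z^{l_1},\dots,z^{l_n})$, with integers $l_1\le\dots\le l_n$. Then $\|\bigwedge^j\rho\|\asymp|z|^{l_1+\dots+l_j}$. Comparison with (7) gives $l_j=k_j$ for every $j$. $\blacksquare$

The transport map of a holomorphic subbundle is a restriction of $\rho$, so it too is meromorphic. In particular, the stable summands in (b) are meromorphic structures. This completes the proof of the Theorem.

## 6. Complements

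Nothing in this section is used above. It shows that the Theorem does not depend on which of the usual formulations of the definitions one adopts.

### 6.1. The degree is the usual one, and is finite

For a tame metric,
$$\int_X\chi_\varepsilon\,\xi(\operatorname{tr}\phi)=-\int_X(\xi\chi_\varepsilon)\operatorname{tr}\phi=O(\varepsilon).$$
So (4) can also be computed by integrating $i\operatorname{tr}F\wedge\alpha$, as in [BH] and [Y].

Every meromorphic structure has a tame metric with integrable $K$, namely the standard model metric of [CH]. To see this, transport frames that diagonalise $\rho$. This gives holomorphic frames $\sigma_j^\pm$ off the half-axes $\{z=0,\ \pm t\le0\}$, with $\sigma_j^-=z^{k_j}\sigma_j^+$. Declare each frame orthogonal, with
$$|\sigma_j^\pm|^2=(r\pm t)^{\mp k_j}.$$
The two prescriptions agree because $(r+t)(r-t)=|z|^2$.

By (5), on the $j$-th summand $\phi=ik_j/(2r)$ and $K=\pm\frac{k_j}2\Delta\log(r\pm t)$. On $\pm t\ge0$, the function $\log(r\pm t)$ is harmonic for the Euclidean metric. Its first and second derivatives there are $O(r^{-1})$ and $O(r^{-2})$. Since $g$ is smooth and Euclidean up to $O(r)$, we get $K=O(1/r)$, which is integrable. Extend this metric smoothly over the rest of $X^\circ$. By Lemma 1, every tame metric gives the same finite degree.

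### 6.2. Invariant summands have Dirac singularities

Let $V$ be an invariant subbundle of a monopole. Near $p$, group the eigenvalues of $M|_V$ by their nearest integer. This gives an orthogonal splitting $V=\bigoplus V_k$, with $M=k+O(R)$ on $V_k$.

The spectral projections have bounded covariant derivative, because $\nabla M=O(1)$ and the groups of eigenvalues stay a fixed distance apart. By (2) and (3), the induced connection on $V_k$ therefore has curvature
$$-\frac{ik}{2R^2}*dR+O(1/R).$$
Integrating over small spheres shows that $V_k$ has degree $k\operatorname{rk}V_k$ on them. Unitary bundles on $S^2$ are classified by rank and degree, so $V_k\cong L_k^{\oplus\operatorname{rk}V_k}$. Thus $V$ satisfies (3).

Consequently, "irreducible" is equivalent to "not a direct sum of two nonzero monopoles".

### 6.3. Twisted bundle triples

Suppose that the flow makes $X\to\Sigma$ a principal circle bundle with period $T$. We recall the formal translation of [BH, §5.1].

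Choose an open cover $\{U_a\}$ of $\Sigma$ and sections $\iota_a:U_a\to X^\circ$ with disjoint images. Choose enough of them that, for each orbit $O$, every component of $O\setminus P$ meets some image. Let $s_{ba}\in[0,T)$ be the flow time from $\iota_a$ to $\iota_b$.

A *twisted bundle triple* consists of holomorphic bundles $E_a\to U_a$, meromorphic automorphisms $G_a$, and meromorphic isomorphisms $\rho_{ba}:E_a\to E_b$ on overlaps. They satisfy $\rho_{aa}=1$ and
$$\rho_{db}\rho_{ba}=\rho_{da}G_a^{\,\nu},\qquad\text{where }s_{db}+s_{ba}=s_{da}+\nu T .$$
To the orbit arc $\gamma$ starting at $\iota_a(q)$ with signed length $s_{ba}(q)+mT$, attach the germ $\rho_\gamma=\rho_{ba}G_a^m$ at $q$. For $a\ne b$ the relations give $G_b\rho_{ba}=\rho_{ba}\rho_{ab}\rho_{ba}=\rho_{ba}G_a$. They therefore say exactly that $\rho_\gamma$ is multiplicative under concatenation of arcs. The triple has *poles at $P$* if $\rho_\gamma$ is holomorphic and invertible whenever $\gamma$ misses $P$.

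A meromorphic structure gives such a triple by restriction and transport. Conversely, join a point of $X^\circ$ to some section $\iota_a$ by an orbit arc missing $P$, and pull back $E_a$ along the neighbouring arcs. Two choices differ by an arc $\gamma$ missing $P$, and we glue them by $\rho_\gamma$. Multiplicativity is the cocycle condition. Transport past a point of $P$ is again some $\rho_\gamma$, so the resulting bundle is meromorphic. The two constructions are mutually inverse.

By (a) and (d), a monopole therefore defines a twisted bundle triple with poles at $P$, and is determined by it up to isomorphism.
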